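\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\vr}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\expe}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\fatou}{\mathfrak{f}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\numberwithin{equation}{section}

\begin{document}

\title{The range of stability for disjointness preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the indices $p,q$ for which almost disjointness preserving operators from $p$-convex to $q$-concave Banach lattices are close to disjointness preserving ones. For finite $q$, this happens exactly when $q<p$ or $q=p\ge2$; for positive operators, exactly when $q\le p$. The error is linear, and the domain need not be atomic. We also find the best constant, $8/3$, in a theorem of Oikhberg and Tradacete on positive operators.
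\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ and $F$ be Banach lattices. An operator $T:E\to F$ is \emph{$\vr$-disjointness preserving} (\emph{$\vr$-DP}) if
$$
\big\||Tx|\wedge|Ty|\big\|\le\vr\max\{\|x\|,\|y\|\}\qquad\text{whenever }x\perp y,
$$
and \emph{disjointness preserving} (\emph{DP}) if this holds with $\vr=0$. An operator within distance $\delta$ of a DP one is $2\delta$-DP. We are concerned with the converse. Call the pair $(E,F)$ \emph{stable} if, for every $\delta>0$, there is $\vr>0$ such that every $\vr$-DP contraction from $E$ to $F$ is within $\delta$ of a DP operator.

For $C(K)$ spaces the problem goes back to Dolinar \cite{Do}, with sharp estimates due to Araujo and Font \cite{AF}. For general lattices it was posed by Oikhberg and Tradacete \cite{OT}, whose results are, to our knowledge, the best available. They approximate a positive $\vr$-DP operator $T$ with the following errors (we use the numbering of the arXiv version).
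\begin{itemize}
\item From $c_0$ or $c$ into a lattice with Fatou constant $\fatou$: $256\fatou\vr$ and $256\fatou^2\vr$, respectively (Theorem 4.1).
\item From $\ell_q$ into $L_q$: $256\vr+2\sqrt{2\vr\|T\|/3}$, for small $\vr$ (Theorem 6.2).
\item From a space with a shrinking $1$-unconditional basis into $L_1$: anything above $256\vr$ (Theorem 7.6).
\end{itemize}
Without positivity, they treat operators from sequence spaces into $C(K)$ spaces (Section 5). They also show that $(\ell_p,\ell_q)$ is unstable for $p<q<\infty$, even among positive operators (Proposition 8.1). Almost band preserving operators are studied in their sequel \cite{OT2}.

We settle the problem for the whole scale of convexity and concavity indices. Suppose $E$ is $p$-convex and $F$ is $q$-concave, with constants $1$ and $q<\infty$. The distance from an $\vr$-DP operator to the DP ones then admits the following bounds, where $C$ is an absolute constant.
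$$
\begin{array}{l|c|c}
&\text{positive operators}&\text{all operators}\\ \hline
q\le p,\ p\ge2&4\vr&120\vr\\
q<p<2&4\vr&C\big(\frac{2-q}{p-q}\big)^{1/p}\vr\\
q=p<2&4\vr&\text{no stability}\\
p<q&\text{no stability \cite{OT}}&\text{no stability \cite{OT}}
\end{array}
$$
Each bound is optimal up to an absolute factor. In particular, the square root in \cite[Theorem 6.2]{OT} can always be dropped, while positivity can be dropped if and only if $q\ge2$. The first row also holds for $q=\infty$, under a completeness assumption on $F$.

Several ideas are borrowed. Averaging over random splittings comes from \cite{OT}. Obtaining disjoint sets from a convexity argument on partitions of unity is due to Dor \cite{Dor}, and also appears in \cite[Section 7]{OT}. Stable random variables are used as in Maurey's factorization theory \cite{Mau}.

Section \ref{s:basic} extends $\vr$-DP operators to a domain with many band projections, and Section \ref{s:ineq} contains the scalar inequalities we need. The main result, Theorem \ref{t:main}, is proved in Section \ref{s:main}. In Section \ref{s:C0} we extend \cite[Theorem 4.1]{OT} to all $C_0(\Omega)$ spaces, with the best possible constant $8/3$. Section \ref{s:counter} shows that the hypotheses of Theorem \ref{t:main} are sharp.

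All lattices are real, all operators are bounded, and $\ball(E)$ is the closed unit ball of $E$. Our general references are \cite{LT2} and \cite{MN}.

\section{Basic facts}\label{s:basic}

Let $F'$ be the band of order continuous functionals in $F^*$. We call $F$ \emph{perfect} if the canonical map $F\to(F')'$ is a surjective isometry. Dual lattices, K\"othe function spaces with the Fatou property, and KB-spaces are perfect (see \cite[Section 2.4]{MN} and \cite[Section 1.b]{LT2}). The last class contains every $q$-concave lattice with $q<\infty$. A perfect $F$ is a projection band in $(F')^*$, which has two consequences.
\begin{itemize}
\item[(P1)] $F$ is Dedekind complete, its order intervals are $\sigma(F,F')$-compact, and its norm is $\sigma(F,F')$-lower semicontinuous.
\item[(P2)] There is a contractive lattice homomorphism $R:F^{**}\to F$ which is the identity on $F$. Namely, restrict to $F'$ and apply the band projection.
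\end{itemize}

A principal ideal $F_v$ of a Dedekind complete lattice can be identified with $C(L)$, where $L$ is compact and extremally disconnected. Operators $0\le H\le I$ act on it by multiplication. Conversely, multiplication by a continuous $h:L\to[0,1]$ extends to such an operator, vanishing on $\{v\}^\perp$. Pointwise arguments below refer to this representation.

\begin{lemma}\label{l:ext}
Suppose $T:E\to F$ is $\vr$-DP, and $X$ is the ideal generated by $E$ in $E^{**}$. Then $T^{**}|_X$ is $\vr$-DP.
\end{lemma}

\begin{proof}
Put $a\ominus b=(a_+-|b|)_+-(a_--|b|)_+$. Then $|a\ominus b|=(|a|-|b|)_+$, so $a\ominus b$ and $b\ominus a$ are disjoint. Also, $a\ominus b=a$ if $a\perp b$.

Fix disjoint $x,y\in\ball(X)$, an element $u\in E$ with $|x|,|y|\le u$, and $g\in\ball(F^*)_+$. Identify $E_u$ with $C(K)$, and let $j:C(K)\to E$ be the inclusion. It is an interval preserving lattice homomorphism, hence so is $j^{**}$ \cite[Theorem 1.4.19]{MN}. Thus $x=j^{**}\xi$ and $y=j^{**}\eta$ with $\xi,\eta\in\ball(C(K)^{**})$. Passing to $\xi\ominus\eta$ and $\eta\ominus\xi$, we may assume $\xi\perp\eta$.

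The completion of $F$ under the seminorm $\langle g,|\cdot|\rangle$ is an $L_1$-space, and any operator from $C(K)$ to an $L_1$-space is weakly compact \cite[VI.7.6]{DS}. Hence the set of measures $M=\{j^*T^*f:|f|\le g\}$ is relatively weakly compact. By \cite[IV.9.2]{DS}, it is a bounded, uniformly integrable subset of $L_1(\mu)$ for some finite measure $\mu$. The restrictions $\xi_0,\eta_0$ of $\xi,\eta$ to the band $L_1(\mu)\subset C(K)^*$ are disjoint elements of $\ball(L_\infty(\mu))$.

Let $U=\{a\in C(K):\|a\|_\infty\le1,\ \|ja\|\le1\}$. Goldstine's theorem, for the norm with unit ball $U$, puts $\xi$ and $\eta$ in the weak$^*$ closure of $U$. By Mazur's theorem, there are $a_n,b_n\in U$ tending to $\xi_0,\eta_0$ in $L_1(\mu)$. Passing to $a_n\ominus b_n$ and $b_n\ominus a_n$, we may assume $a_n\perp b_n$. By uniform integrability,
$$
\langle g,|Tja_n-T^{**}x|\rangle=\sup_{\phi\in M}\int(a_n-\xi_0)\phi\,d\mu\longrightarrow0,
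$$
and similarly for $b_n$ and $y$. Therefore
$$
\langle g,|T^{**}x|\wedge|T^{**}y|\rangle=\lim_n\langle g,|Tja_n|\wedge|Tjb_n|\rangle\le\vr.
$$
Take the supremum over $g$.
\end{proof}

\section{Probabilistic inequalities}\label{s:ineq}

In this section $A$ is a uniformly distributed subset of $\{1,\dots,n\}$, and $r_i,r_i'$ are independent random signs. For $z\in\RR^n$ we write $z_A=\sum_{i\in A}z_i$. A \emph{lattice seminorm} on $\RR^n$ is a seminorm $N$ with $N(c)\le N(c')$ whenever $|c|\le|c'|$.

\begin{lemma}\label{l:side}
Suppose $N$ is a lattice seminorm on $\RR^n$. For each $A$, let $A'\in\{A,A^c\}$ satisfy $N(\one_{A'})=N(\one_A)\wedge N(\one_{A^c})$, and put $d=\expe\one_{A'}$. Then
$$
d_i+d_j\ge\tfrac12\quad(i\ne j),\qquad N(d)\le\expe\big[N(\one_A)\wedge N(\one_{A^c})\big].
$$
\end{lemma}

\begin{proof}
With probability $1/2$ the set $A$ separates $i$ from $j$, and then one of them lies in $A'$. The second inequality follows from the convexity of $N$.
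\end{proof}

The next lemma is \cite[Lemma 3.1]{OT} with $8/3$ in place of $256$. Equality holds for $b=(1,1,1)$.

\begin{lemma}\label{l:83}
If $b_1,\dots,b_n\ge0$, then $\sum_ib_i-\max_ib_i\le\frac83\expe[b_A\wedge b_{A^c}]$.
\end{lemma}

\begin{proof}
As $2\expe[b_A\wedge b_{A^c}]=\sum b_i-\expe|\sum r_ib_i|$, the claim is equivalent to
$$
\expe\Big|\sum r_ib_i\Big|\le\tfrac14\sum b_i+\tfrac34\max b_i.
$$
On the cone $b_1\ge\dots\ge b_n\ge0$, the left side is sublinear and the right side is linear. So it suffices to check that $\expe|r_1+\dots+r_k|\le(k+3)/4$. For $k=1,\dots,8$ the expectations are $1,1,\frac32,\frac32,\frac{15}8,\frac{15}8,\frac{35}{16},\frac{35}{16}$. For $k\ge9$, use $\sqrt k\le(k+3)/4$.
\end{proof}

\begin{lemma}\label{l:rad}
For $z,w\in\RR^n$,
\begin{align}
\Big|\sum z_i\Big|&\le\|z\|_2+2\expe\big[|z_A|\wedge|z_{A^c}|\big],\label{e:rad1}\\
\|z\|_2\wedge\|w\|_2&\le4\sqrt2\,\expe\Big[\Big|\sum r_iz_i\Big|\wedge\Big|\sum r_i'w_i\Big|\Big].\label{e:rad2}
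\end{align}
\end{lemma}

\begin{proof}
For \eqref{e:rad1}, average the inequality $|\sum z_i|\le|z_A-z_{A^c}|+2(|z_A|\wedge|z_{A^c}|)$.

For \eqref{e:rad2}, we may assume $\|z\|_2=\|w\|_2=1$. Let $\xi,\eta$ be the moduli of the two sums, with means $a,b$. By Khintchine's inequality with its best constant \cite{Sz}, $a,b\ge2^{-1/2}$. Since $\xi\eta=(\xi\wedge\eta)(\xi\vee\eta)$, the Cauchy--Schwarz inequality gives
$$
a^2b^2\le\expe[\xi\wedge\eta]\;\expe[\xi\eta^2+\eta\xi^2]=(a+b)\,\expe[\xi\wedge\eta].
$$
Finally, $(a+b)/(a^2b^2)\le4\sqrt2$.
\end{proof}

For $1\le q<p<2$ we put
$$
\kappa=\kappa(p,q)=\frac{2-q}{p-q}>1 .
$$

\begin{lemma}\label{l:stable}
Suppose $1\le q<p<2$, and $\lambda_1,\dots,\lambda_l>0$ have sum $1$. There exist random variables $\sigma_1,\dots,\sigma_l\ge0$ such that:
\begin{enumerate}
\item The event $G=\{\max_k\sigma_k\le1,\ \sum_k\sigma_k^{p/2}\le4\kappa\}$ has probability at least $0.65$.
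\item For all $w_k\ge0$,
$\prob\big(\sum_k\sigma_kw_k^2<2^{-11}(\sum_k\lambda_kw_k^q)^{2/q}\big)\le e^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha=q/2$ and $\beta=p/2$, so that $\frac12\le\alpha<\beta<1$ and $\kappa=(1-\alpha)/(\beta-\alpha)$. Take independent positive $\alpha$-stable variables with $\expe e^{-t\sigma_k}=\exp(-\lambda_kt^\alpha/16)$.

(2) Assume $\sum\lambda_kw_k^q=1$, and let $Z=\sum\sigma_kw_k^2$. Then $\expe e^{-tZ}=\exp(-t^\alpha/16)$. Markov's inequality with $t=2^{12}$ gives $\prob(Z<2^{-11})\le e^2e^{-4}$.

(1) First, $\prob(\sum\sigma_k>1)\le(1-e^{-1})^{-1}(1-e^{-1/16})<0.1$. Next fix $k$, and write $v=v(t)=\lambda_kt^\alpha/16$. Since $2-2^\alpha\le2(1-\alpha)$,
$$
\expe(1-e^{-t\sigma_k})^2=(1-e^{-v})^2+e^{-2^\alpha v}-e^{-2v}\le(1\wedge v^2)+2(1-\alpha)v.
$$
For $s>0$, integrating over $t\ge1\vee s^{-1}$ shows that
$$
1\wedge s^\beta\le(1-e^{-1})^{-2}\int_1^\infty(1-e^{-ts})^2\,t^{-\beta-1}\,dt.
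$$
Moreover,
\begin{gather*}
\int_1^\infty(1\wedge v^2)\,t^{-\beta-1}dt\le\int_0^\infty(1\wedge v^2)\,t^{-\alpha-1}dt=\frac2\alpha\cdot\frac{\lambda_k}{16},\\
\int_1^\infty2(1-\alpha)v\,t^{-\beta-1}dt=2\kappa\cdot\frac{\lambda_k}{16}.
\end{gather*}
Thus $\expe[1\wedge\sigma_k^\beta]\le2.51(4+2\kappa)\lambda_k/16\le\kappa\lambda_k$. Hence $\sum_k(1\wedge\sigma_k^\beta)$ exceeds $4\kappa$ with probability at most $1/4$, and (1) follows.
\end{proof}

\section{Operators from $p$-convex to $q$-concave lattices}\label{s:main}

Every Banach lattice is $1$-convex and $\infty$-concave with constant $1$, and the $M$-spaces are $\infty$-convex with constant $1$.

\begin{theorem}\label{t:main}
Suppose $1\le q\le p\le\infty$, $E$ is $p$-convex, and $F$ is $q$-concave, both with constant $1$. If $q=\infty$, suppose also that $F$ is perfect. Let $T:E\to F$ be $\vr$-DP. In each of the following cases there is a DP operator $S:E\to F$ with $\|S\|\le\|T\|$ and the stated properties.
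\begin{enumerate}
\item If $T$ is positive, then $0\le S\le T$ and $\|T-S\|\le4\vr$.
\item If $p\ge2$, then $\|T-S\|\le120\vr$.
\item If $q<p<2$, then $\|T-S\|\le2^{16}\kappa(p,q)^{1/p}\vr$.
\end{enumerate}
If $F$ is a perfect $M$-space, the conclusions of {\rm(1)} (for positive $T$) and {\rm(2)} hold for every Banach lattice $E$.
\end{theorem}

Other convexity and concavity constants are handled by renorming \cite[Proposition 1.d.8]{LT2}. If $F$ is not perfect, the theorem still provides an approximant with values in $F^{**}$.

\begin{corollary}\label{c:est}
Suppose $E$ satisfies an upper $p$-estimate, $F$ satisfies a lower $q$-estimate, and $q<p$. Then there is $C=C(E,F)$ such that every $\vr$-DP operator from $E$ to $F$ is within $C\vr$ of a DP operator.
\end{corollary}

\begin{proof}
If $q<q_1<p_1<p$, then $E$ is $p_1$-convex and $F$ is $q_1$-concave \cite[Theorem 1.f.7]{LT2}. Renorm, and apply Theorem \ref{t:main}.
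\end{proof}

We now prepare the proof of Theorem \ref{t:main}. We call (1) the \emph{positive case}, and (2), (3) the \emph{general case}. In the last assertion of the theorem we put $q=\infty$.

Let $X$ be the ideal generated by $E$ in $E^{**}$. It is a Dedekind complete normed lattice, and it is $p$-convex with constant $1$ if $E$ is \cite[Proposition 1.d.4]{LT2}. By Lemma \ref{l:ext} and (P2), $RT^{**}|_X$ is an $\vr$-DP extension of $T$. It has the same norm as $T$, and it is positive if $T$ is. We denote it by $T$ again, and construct $S$ on $X$.

Let $\cZ$ be the set of operators $H$ on $F$ with $0\le H\le I$. By (P1), it is compact in the topology of pointwise $\sigma(F,F')$-convergence. Let $\cK$ consist of all increasing maps $H$ from the band projections of $X$ into $\cZ$ such that
\begin{equation}\label{e:K}
H(P_1)+\dots+H(P_m)\le I\quad\text{for pairwise disjoint }P_1,\dots,P_m.
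\end{equation}
In the positive case we require \eqref{e:K} only for $m=2$. In both cases $\cK$ is convex, and compact in the product topology.

A \emph{partition} is a finite family $\cP=(P_j)$ of disjoint band projections of $X$ with sum $I$. For $H\in\cK$ put
$$
D_\cP(H)=\sum_j\big(I-H(P_j)\big)TP_j .
$$
The first lemma reduces the theorem to a convex problem.

\begin{lemma}\label{l:round}
Suppose $H\in\cK$, and $\|D_\cP(H)\|\le\Delta$ for every partition $\cP$. Then there is a DP operator $S:X\to F$ with $\|S\|\le\|T\|$ and $\|T-S\|\le3\Delta$. In the positive case we can have $0\le S\le T$ and $\|T-S\|\le2\Delta$.
\end{lemma}

\begin{proof}
Let $Q(P)$ be the band projection $\sup_n\big(I\wedge n(2H(P)-I)_+\big)$. Pointwise, $H(P)\ge\frac12$ where $Q(P)=1$, and $H(P)\le\frac12$ where $Q(P)=0$. The map $Q$ is increasing, and by \eqref{e:K} it takes disjoint projections to disjoint ones. Define
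$$
S_\cP=\sum_jQ(P_j)TP_j=\expe\Big[\Big(\sum_jr_jQ(P_j)\Big)T\Big(\sum_jr_jP_j\Big)\Big].
$$
The second expression shows that $\|S_\cP\|\le\|T\|$.

In the positive case, $I-Q(P)\le2(I-H(P))$ gives $0\le T-S_\cP\le2D_\cP(H)$.

In the general case, fix $x\in\ball(X)$. Write $z_j=TP_jx$, and let $h_j,\chi_j$ be the functions representing $H(P_j),Q(P_j)$. Then $|h_j-\chi_j|\le2h_j(1-h_j)$ and $\sum h_j\le1$. Consequently,
\begin{align*}
|(T-S_\cP)x-D_\cP(H)x|&=\Big|\sum_j(h_j-\chi_j)z_j\Big|\le2\max_j|(1-h_j)z_j|\\
&\le2\expe\Big|\sum_jr_j(1-h_j)z_j\Big|=2\expe\Big|D_\cP(H)\sum_jr_jP_jx\Big|.
\end{align*}
Hence $\|T-S_\cP\|\le3\Delta$.

Order the partitions by refinement, and let $S_0:X\to F^{**}$ be a pointwise weak$^*$ cluster point of $(S_\cP)$. If $\cP$ refines $(P,I-P)$, then $S_\cP P=Q(P)S_\cP P$, because $Q$ is increasing. Therefore $S_0P=Q(P)^{**}S_0P$ for every $P$. Given $x\perp y$, choose $P$ with $Px=x$ and $Py=0$. As $Q(P)^{**}$ and $Q(I-P)^{**}$ are disjoint band projections, $S_0x\perp S_0y$. The operator $S=RS_0$ is thus DP, and it inherits the norm and order estimates of the $S_\cP$.
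\end{proof}

The second lemma is finite dimensional. Fix non-zero disjoint elements $e_1,\dots,e_n\in X_+$, and let $f_i=Te_i$. Identify the ideal generated by the $f_i$ with $C(L)$. For $x=\sum a_ie_i$ and $c\in\RR^n$ put
$$
c\cdot x=\sum_ic_ia_ie_i,\qquad W(x)=\Big(\sum_i|a_if_i|^\rho\Big)^{1/\rho},
$$
where $\rho=1$ in the positive case and $\rho=2$ in the general case. Fix $x_1,\dots,x_l\in\ball(X)$ in the span of the $e_i$, and weights $\lambda_k>0$ with sum $1$. Define
$$
N(c)=\Big(\sum_k\lambda_kW(c\cdot x_k)^q\Big)^{1/q}\in C(L),
$$
with a maximum over $k$ if $q=\infty$. At each point of $L$, $N$ is a lattice seminorm on $\RR^n$.

\begin{lemma}\label{l:key}
For every $A\subset\{1,\dots,n\}$ we have $\|N(\one_A)\wedge N(\one_{A^c})\|\le K\vr$. Here $K$ equals $1$, $4\sqrt2$, and $3\cdot2^{10}\kappa^{1/p}$ in cases {\rm(1)}, {\rm(2)}, and {\rm(3)}, respectively.
\end{lemma}

\begin{proof}
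For disjoint $y,z$ in the span of the $e_i$,
\begin{equation}\label{e:W}
\|W(y)\wedge W(z)\|\le K_0\vr\max\{\|y\|,\|z\|\}.
\end{equation}
In the positive case this holds with $K_0=1$, since $W(y)=T|y|$. In the general case it holds with $K_0=4\sqrt2$. Indeed, \eqref{e:rad2} gives $W(y)\wedge W(z)\le4\sqrt2\,\expe\big[|T(r\cdot y)|\wedge|T(r'\cdot z)|\big]$ pointwise.

If $F$ is an $M$-space and $q=\infty$, the lemma follows from \eqref{e:W}, because
$$
N(\one_A)\wedge N(\one_{A^c})=\bigvee_{k,k'}W(\one_A\cdot x_k)\wedge W(\one_{A^c}\cdot x_{k'}).
$$

Otherwise, in cases (1) and (2) we have $p\ge\max\{q,\rho\}$. Let $x=(\sum_k\lambda_k|x_k|^p)^{1/p}$, or $x=\bigvee_k|x_k|$ if $p=\infty$. By $p$-convexity, $\|x\|\le1$. By the inequalities of Jensen and Minkowski,
$$
N(c)\le\Big(\sum_k\lambda_kW(c\cdot x_k)^p\Big)^{1/p}\le W(c\cdot x).
$$
Now apply \eqref{e:W} to $\one_A\cdot x$ and $\one_{A^c}\cdot x$.

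In case (3), take $\sigma_k$ and $G$ from Lemma \ref{l:stable}, and consider the random vector $x=(\sum_k\sigma_k|x_k|^2)^{1/2}$. As $p\le2$, we have $x\le(\sum_k\sigma_k^{p/2}|x_k|^p)^{1/p}$. Hence $\|x\|\le(4\kappa)^{1/p}$ on $G$. Also,
$$
W(c\cdot x)^2=\sum_k\sigma_kW(c\cdot x_k)^2.
$$
Fix a point of $L$. With probability at least $0.65-2e^{-2}>1/3$, the event $G$ occurs and $W(c\cdot x)\ge2^{-11/2}N(c)$ at this point for both $c=\one_A$ and $c=\one_{A^c}$. Therefore
$$
N(\one_A)\wedge N(\one_{A^c})\le3\cdot2^{11/2}\,\expe\big[\one_G\,\big(W(\one_A\cdot x)\wedge W(\one_{A^c}\cdot x)\big)\big].
$$
The expectation is a Bochner integral in $C(L)$, since the $\sigma_k$ are bounded on $G$. By \eqref{e:W}, the right side has norm at most $3\cdot2^8(4\kappa)^{1/p}\vr$ in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\Delta=2\vr$ in the positive case, and $\Delta=(4\sqrt2K+8)\vr$ in the general case. Thus $3\Delta=120\vr$ in case (2), and $3\Delta\le2^{16}\kappa^{1/p}\vr$ in case (3). It suffices to find $H$ as in Lemma \ref{l:round}.

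For each partition $\cP$ and $x\in\ball(X)$, the function $H\mapsto\|D_\cP(H)x\|$ is convex and lower semicontinuous on $\cK$. By Ky Fan's minimax theorem \cite{Fan}, such functions are simultaneously at most $\Delta$ at some point, provided every convex combination of them has infimum at most $\Delta$. So we fix partitions $\cP_k$, vectors $x_k\in\ball(X)$, and weights $\lambda_k>0$ with sum $1$ ($1\le k\le l$), and prove that
\begin{equation}\label{e:goal}
\inf_{H\in\cK}\sum_k\lambda_k\|D_{\cP_k}(H)x_k\|\le\Delta.
\end{equation}

The norms $\|D_{\cP_k}(H)\|$ are bounded uniformly in $H$. By Freudenthal's spectral theorem, we may therefore assume that $x_k=\sum_ia_{ki}e_i$, where $e_1,\dots,e_n\in X_+$ are non-zero and disjoint. After a refinement, every projection in every $\cP_k$ maps each $e_i$ to $e_i$ or to $0$. Thus $\cP_k$ splits $\{1,\dots,n\}$ into blocks.

We use the notation of Lemma \ref{l:key}. Since $L$ is extremally disconnected, it has a finite clopen partition such that, on each piece and for each $A$, one of the functions $N(\one_A)$, $N(\one_{A^c})$ dominates the other. Apply Lemma \ref{l:side} pointwise, making the same choice of $A'$ throughout each piece. We obtain locally constant functions $d_i:L\to[0,1]$ with
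\begin{equation}\label{e:d}
d_i+d_j\ge\tfrac12\quad(i\ne j),\qquad
\sum_k\lambda_k\|W(d\cdot x_k)\|\le\|N(d)\|\le K\vr.
\end{equation}
Here $W(d\cdot x_k)$ and $N(d)$ are evaluated pointwise. The last two inequalities use the $q$-concavity of $F$ and Lemma \ref{l:key}.

We shall choose continuous functions $h_i:L\to[0,1]$, regard them as elements of $\cZ$, and put
$$
H(P)=\bigvee\{h_i:Pe_i=e_i\},\qquad\bigvee\emptyset=0.
$$
This map is increasing, and disjoint projections give rise to disjoint sets of indices.

\emph{The positive case.} Let $h_i=(1-2d_i)_+$. By \eqref{e:d}, $h_i+h_j\le1$ for $i\ne j$, so $H\in\cK$. Furthermore,
$$
|D_{\cP_k}(H)x_k|\le\sum_i(1-h_i)|a_{ki}|f_i\le2W(d\cdot x_k).
$$
Now \eqref{e:goal} follows from \eqref{e:d}.

\emph{The general case.} For $\omega\in L$, let $\iota(\omega)$ be the first index minimizing $d_i(\omega)$. Let $h_i$ be the indicator of $\{\iota=i\}$. Then $H\in\cK$, and by \eqref{e:d},
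\begin{equation}\label{e:quarter}
d_i(\omega)\ge\tfrac14\quad\text{for }i\ne\iota(\omega).
\end{equation}
By \eqref{e:rad1}, every $y\in\ball(X)$ in the span of the $e_i$ satisfies $|Ty|\le W(y)+V(y)$, where
$$
V(y)=2\expe\big[|T(\one_A\cdot y)|\wedge|T(\one_{A^c}\cdot y)|\big],\qquad\|V(y)\|\le2\vr.
$$

Fix $k$, and let $B$ be a uniformly distributed union of blocks of $\cP_k$. Given $\omega$, let $B_\omega$ be the one of $B,B^c$ which does not contain $\iota(\omega)$. The value of $D_{\cP_k}(H)x_k$ at $\omega$ is the sum of $a_{ki}f_i(\omega)$ over all $i$ outside the block of $\iota(\omega)$. Each such $i$ lies in $B_\omega$ with probability $1/2$, and no other index ever does. Hence, at $\omega$,
$$
|D_{\cP_k}(H)x_k|=2\big|\expe\,T(\one_{B_\omega}\cdot x_k)\big|\le2\expe\,W(\one_{B_\omega}\cdot x_k)+v_k,
$$
where $v_k=2\expe[V(\one_B\cdot x_k)+V(\one_{B^c}\cdot x_k)]$ has norm at most $8\vr$. By \eqref{e:quarter}, at $\omega$ we also have
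$$
\expe\,W(\one_{B_\omega}\cdot x_k)^2\le\frac12\sum_{i\ne\iota(\omega)}|a_{ki}f_i|^2\le8W(d\cdot x_k)^2.
$$
Thus $|D_{\cP_k}(H)x_k|\le4\sqrt2\,W(d\cdot x_k)+v_k$ everywhere on $L$. Together with \eqref{e:d}, this proves \eqref{e:goal}.
\end{proof}

\section{Positive operators on $C_0(\Omega)$}\label{s:C0}

As in \cite{OT}, $F$ has the \emph{Fatou property with constant $\fatou$} if every norm bounded increasing net $(y_i)\subset F_+$ has a supremum, of norm at most $\fatou\sup_i\|y_i\|$. Such a lattice is Dedekind complete.

\begin{theorem}\label{t:C0}
Suppose $\Omega$ is a locally compact Hausdorff space, and $F$ has the Fatou property with constant $\fatou$. If $T:C_0(\Omega)\to F$ is positive and $\vr$-DP, then there is a DP operator $S$ with
$$
0\le S\le T\qquad\text{and}\qquad\|T-S\|\le\tfrac83\fatou\vr.
$$
The statement fails with any smaller number in place of $8/3$, already for operators from $\ell_\infty^n$ to $\ell_1^m$.
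\end{theorem}

We use two facts about an extremally disconnected compact space $L$. A bounded semicontinuous function on $L$ agrees with a continuous one outside a meager set. Moreover, every continuous surjection from a compact Hausdorff space onto $L$ has a continuous right inverse \cite{Gl}.

\begin{proof}
Let $u=\sup\{Tx:0\le x\le1\}$, and identify $F_u$ with $C(L)$, so that $u=\one$. Then $Tx(\omega)=\int x\,d\nu_\omega$, where the $\nu_\omega$ are positive Radon measures on $\Omega$ of mass at most $1$. The function $\nu_\omega(\Omega)$ is lower semicontinuous. By the choice of $u$, it equals $1$ outside a meager set. Put the missing mass at the point at infinity of $K=\Omega\cup\{\infty\}$. We obtain probability measures $\tilde\nu_\omega$ on $K$, depending weak$^*$ continuously on $\omega$.

The functions $(\omega,t)\mapsto\tilde\nu_\omega(\{t\})$ and $m(\omega)=\max_t\tilde\nu_\omega(\{t\})$ are upper semicontinuous. Let $m_0\in C(L)$ agree with $m$ outside a meager set; then $0\le m_0\le m$. The set
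$$
\{(\omega,t)\in L\times K:\tilde\nu_\omega(\{t\})\ge m_0(\omega)\}
$$
is compact and projects onto $L$. So it contains the graph of a continuous map $\tau:L\to K$. Define $Sx=m_0\cdot(x\circ\tau)$, where $x(\infty)=0$. Then $S$ is DP, $0\le S\le T$, and $\|T-S\|\le\|\one-m_0\|_F$.

The function $\psi(\omega)=(\nu_\omega(\Omega)-m(\omega))_+$ is lower semicontinuous, and equals $1-m_0$ outside a meager set. Let $g\in\ball(F^*)_+$ be represented on $C(L)$ by a Radon measure $\gamma$. We claim that
\begin{equation}\label{e:psi}
\int\psi\,d\gamma\le\tfrac83\vr.
\end{equation}
Granting this, every continuous $y$ with $0\le y\le\psi$ has $\|y\|_F\le\frac83\vr$. These functions form an increasing net. Its supremum in $F$ dominates $\psi$, hence also $\one-m_0$. The Fatou property then gives the desired estimate.

To prove \eqref{e:psi}, let $\cC=(C_i)$ be a finite closed cover of $K$, and put
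$$
\psi_\cC(\omega)=\big(\nu_\omega(\Omega)-\max_i\tilde\nu_\omega(C_i)\big)_+.
$$
These functions are lower semicontinuous. By regularity and compactness, they increase to $\psi$ as the cover is refined. Radon measures respect such limits, so it suffices to estimate $\int\psi_\cC\,d\gamma$.

Let $\mu=T^*g$ and $\delta>0$. Choose disjoint compact sets $K_i\subset C_i\cap\Omega$ so that $U=\Omega\setminus\bigcup K_i$ has $\mu(U)<\delta$. Choose disjoint $x_i\in C_0(\Omega)$ with $\one_{K_i}\le x_i\le1$. Lemma \ref{l:83}, with $b_i=\nu_\omega(K_i)$, yields
$$
\psi_\cC(\omega)\le\nu_\omega(U)+\tfrac83\expe\Big[\Big(T\sum_{i\in A}x_i\Big)\wedge\Big(T\sum_{i\notin A}x_i\Big)\Big](\omega).
$$
As $U$ is open, $\int\nu_\omega(U)\,d\gamma=\mu(U)$. Thus $\int\psi_\cC\,d\gamma\le\delta+\frac83\vr$, and \eqref{e:psi} follows.

For optimality, equip $\{1,\dots,n\}^3$ with the uniform probability. Define $T:\ell_\infty^n\to L_1(\{1,\dots,n\}^3)$ by $Tx(i,j,k)=x_i+x_j+x_k$. For a set $A$ of density $s$, we have $\|T\one_A\wedge T\one_{A^c}\|=3s(1-s)$. Hence $T$ is $\frac34$-DP. If $0\le S\le T$ is DP, then $S\one\le1$ at every triple with distinct entries. Therefore $\|T-S\|\ge2(1-\frac1n)(1-\frac2n)$, which tends to $\frac83\cdot\frac34$.
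\end{proof}

\begin{remark}
The factor $\fatou$ is needed. For $0<\vr<1$, let $F$ be $\ell_\infty$ with the norm $\max\{\vr\|y\|_\infty,\limsup|y_n|\}$, so that $\fatou=1/\vr$. Define $T:c_0\to F$ by $T(x_n)_{n\ge0}=(x_0+x_n/\vr)_{n\ge1}$. This operator is positive and $\vr$-DP. Suppose $S$ is DP and $\|T-S\|<1$, and let $(\delta_n)$ be the canonical basis. Then $S\delta_n$ has a non-zero $n$th coordinate for each $n\ge1$. This forces $S\delta_0=0$, although $\|T\delta_0\|=1$. So the distance from $T$ to the DP operators is at least $1=\fatou\vr$.
\end{remark}

\section{Counterexamples}\label{s:counter}

We first show that the constant in Theorem \ref{t:main}(3) has the right order, and that stability is lost at $p=q<2$. Below, $L_p$ stands for $L_p[0,1]$.

\begin{theorem}\label{t:counter}
Suppose $1\le q\le p<2$, and $(E,F)$ is one of the pairs $(\ell_p,\ell_q)$, $(\ell_p,L_q)$, $(L_p,L_q)$. Let $\vr=200\,\kappa(p,q)^{-1/p}$ if $q<p$, and let $\vr>0$ be arbitrary if $q=p$. Then there is an $\vr$-DP contraction $T:E\to F$ with $\|T-S\|\ge1/2$ for every DP operator $S$.
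\end{theorem}

\begin{proof}
Fix $r$ with $p\le r<2$ and $r>q$. Let $\theta,\theta_1,\theta_2,\dots$ be independent random variables on $[0,1]$ with characteristic function $e^{-|t|^r}$. Define $T_n:\ell_p^n\to L_q$ by $T_nx=\sum x_i\theta_i$. Then $T_nx$ is distributed as $\|x\|_r\theta$, so $\|T_n\|=\|\theta\|_q$.

The usual truncation inequality gives
$$
\prob(|\theta|>t)\le\frac t2\int_{-2/t}^{2/t}(1-e^{-|s|^r})\,ds\le4t^{-r}.
$$
If $x,y\in\ball(\ell_p^n)$ are disjoint, then $T_nx$ and $T_ny$ are independent. Hence
$$
\big\||T_nx|\wedge|T_ny|\big\|_q^q\le1+\int_1^\infty qt^{q-1}\cdot16t^{-2q}\,dt=17,
$$
and $T_n$ is $17$-DP.

On the other hand, let $c_q=\int_0^\infty(1-\cos t)t^{-q-1}dt$. Then $c_q\le\frac1{2(2-q)}+\frac2q\le\frac5{2(2-q)}$, and
$$
\expe|\theta|^q=\frac1{c_q}\int_0^\infty(1-e^{-t^r})\,t^{-q-1}dt\ge\frac1{2c_q(r-q)}\ge\frac{\kappa(r,q)}5.
$$
Thus $\|\theta\|_q\ge\kappa(r,q)^{1/r}/5$.

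Suppose $S:\ell_p^n\to L_q$ is DP. The images of the basis vectors have disjoint supports $A_i$, and one of these has measure at most $1/n$. For this $i$ and large $n$,
$$
\|T_n-S\|\ge\|\theta_i\one_{A_i^c}\|_q\ge\tfrac34\|\theta\|_q.
$$
Take $r=p$ if $q<p$, and $r$ close to $q$ if $q=p$. Normalize $T_n$, and compose it with the coordinate projection of $\ell_p$. This settles the pair $(\ell_p,L_q)$.

For $(\ell_p,\ell_q)$, approximate $\theta_1,\dots,\theta_n$ by simple functions. The perturbed operator takes values in a sublattice isometric to some $\ell_q^m$, which we regard as a band in $\ell_q$. A DP operator into $\ell_q$ remains DP after projecting onto this band, so the same argument applies.

For $(L_p,L_q)$, identify $L_p$ with $L_p([0,1];\ell_p^n)$ and $L_q$ with $L_q([0,1];L_q)$, and let $T_n$ act at each point of $[0,1]$. As $q\le p$, the resulting operator has norm $\|\theta\|_q$ and is $34$-DP. The lower bound is obtained as before, by testing on constant functions.
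\end{proof}

\begin{corollary}\label{c:class}
For $1\le p,q\le\infty$, the following are equivalent:
\begin{enumerate}
\item The pair $(\ell_p,\ell_q)$ is stable.
\item There is $C=C(p,q)$ such that, for all $\sigma$-finite measures $\mu$ and $\nu$, every $\vr$-DP operator from $L_p(\mu)$ to $L_q(\nu)$ is within $C\vr$ of a DP operator.
\item Either $q<p$, or $q=p\ge2$, or $q=\infty$.
\end{enumerate}
For positive operators the same holds, with {\rm(3)} replaced by ``$q\le p$ or $q=\infty$''.
\end{corollary}

\begin{proof}
Theorem \ref{t:main} gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ is trivial. For $(1)\Rightarrow(3)$, use Theorem \ref{t:counter} if $p=q<2$. If $p<q<\infty$, then \cite[Proposition 8.1]{OT} provides, for every $\vr>0$, a positive $\vr$-DP operator $\ell_p\to\ell_q$ of norm at most $2$, at distance at least $1/2$ from the DP operators.
\end{proof}

Next we show that Corollary \ref{c:est} does not extend to $p=q\in(1,\infty)$, even for positive operators. Thus convexity in Theorem \ref{t:main} cannot be weakened to an upper estimate.

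\begin{proposition}
For $1<q<\infty$ there is a Banach lattice $E$, satisfying an upper $q$-estimate with constant $1$, with the following property. For every $\vr>0$ there is a positive $\vr$-DP contraction $E\to L_q$ at distance at least $1/4$ from all DP operators.
\end{proposition}

\begin{proof}
For $s>q$, let $Y_s$ be $L_{s,\infty}[0,1]$ with the norm $\sup_A|A|^{1/s-1}\int_A|x|$. By H\"older's inequality, it satisfies an upper $s$-estimate, hence an upper $q$-estimate, with constant $1$. The function $x_0(t)=(1-1/s)t^{-1/s}$ has norm $1$. Every $x\in\ball(Y_s)$ satisfies $|\{|x|>t\}|\le t^{-s}$. It is also submajorized by $x_0$, so $\|x\|_q\le\|x_0\|_q$. Note that
$$
\|x_0\|_q^q=(1-1/s)^q\frac{s}{s-q}\longrightarrow\infty\qquad\text{as }s\downarrow q.
$$

Define $T:Y_s\oplus_\infty Y_s\to L_q([0,1]^2)$ by $T(x,y)=x(t_1)+y(t_2)$. Then $\|T\|=2\|x_0\|_q$. If $(x,y)$ and $(x',y')$ are disjoint elements of the unit ball, then
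$$
|T(x,y)|\wedge|T(x',y')|\le|x(t_1)|\wedge|y'(t_2)|+|x'(t_1)|\wedge|y(t_2)|.
$$
By independence, the $q$th power of each summand has integral at most $1+\int_1^\infty qt^{q-1}t^{-2q}dt=2$. Hence $T$ is $4$-DP.

Suppose $S$ is DP. There is a set $A\subset[0,1]^2$ such that every $S(0,y)$ vanishes on $A$, and every $S(x,0)$ vanishes off $A$. By symmetry, assume $|A|\ge1/2$. Let $x_a(t)=x_0(t+a\bmod1)$. Then
$$
\|T-S\|^q\ge\int_0^1\!\!\int_Ax_a(t_2)^q\,dt_1\,dt_2\,da=|A|\,\|x_0\|_q^q,
$$
so $\|T-S\|\ge\|T\|/4$. Finally, take $s_n\downarrow q$, and let $E$ be the $c_0$-sum of the spaces $Y_{s_n}\oplus_\infty Y_{s_n}$. The normalized operators above, composed with the coordinate projections, have the required properties.
\end{proof}

\begin{remark}
Two finer questions remain open. For finite $p$, we know only that the best constant in Theorem \ref{t:main}(1) lies between $8/3$ and $4$. For $q=\infty$, we do not know whether perfectness in Theorem \ref{t:main}(2) can be weakened to the Fatou property.
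\end{remark}

\end{document}
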